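\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Zp}{Z^{\mathrm{pr}}}
\newcommand{\Zs}{Z^{\mathrm{st}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
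\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Classification of Gorenstein cones under singular equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract:} A smooth projective hypersurface of degree at least three can be recovered from the graded dg singularity category of its cone and the degree shift. We extend this categorical Torelli theorem to every smooth arithmetically Gorenstein variety other than a quadric, in any dimension and codimension. Outside the del Pezzo varieties of degree at least five, the ungraded category already distinguishes these varieties. It follows that a Fano manifold whose anticanonical ring is generated in degree one is determined by the orthogonal complement of its structure sheaf. We also classify isolated complete intersection singularities of positive dimension by their dg singularity categories.}

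\section{Introduction}

The singularity category of a noetherian ring is the quotient of its bounded derived category by the perfect complexes \cite{Bu,Or}. For a Gorenstein ring it is the stable category of maximal Cohen--Macaulay modules, so it extends the stable module category of a self-injective algebra to positive Krull dimension. It also has a geometric meaning. If the homogeneous coordinate ring of a smooth projective variety $X$ is Gorenstein, then its graded singularity category differs from $D^b(X)$ by an exceptional collection \cite{Or}. For a Fano hypersurface it is the Kuznetsov component.

A basic question is how much of the ring this category remembers. For hypersurfaces the answer is known. Hua and Keller \cite{HK} recovered the Tjurina algebra from the dg singularity category. By the Mather--Yau theorem \cite{MY}, this determines an isolated hypersurface singularity of given dimension. Kalck \cite{Ka} showed that isolated Gorenstein singularities of different dimensions have equivalent dg singularity categories only if they are hypersurfaces related by Kn\"orrer periodicity. On the projective side, Huybrechts and Rennemo \cite{HR} recovered certain hypersurfaces from the Kuznetsov component with its degree shift, and their theorem was extended to further hypersurfaces in \cite{Pi,LZ}. Related results for prime Fano threefolds were obtained in \cite{JLZ} from moduli spaces of stable objects.

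These results leave the following problem open.

\begin{Prob}\label{prob}
\begin{enumerate}
\item Is a smooth arithmetically Gorenstein variety determined by the graded dg singularity category of its cone together with the degree shift?
\item Is an isolated Gorenstein singularity which is not a hypersurface determined by its dg singularity category?
\end{enumerate}
\end{Prob}

Quadrics must be excluded from (1) because of Kn\"orrer periodicity. Our main result says that there are no other exceptions.

\begin{Thm}\textnormal{(see Theorem~\ref{thm-graded})}
Let $X$ and $X'$ be smooth arithmetically Gorenstein complex projective varieties of positive dimension, and suppose that $X$ is not a quadric. The graded dg singularity categories of their cones are equivalent compatibly with the degree shifts if and only if $X$ and $X'$ are projectively equivalent.
\end{Thm}

We deduce it from a partial answer to (2), in which the equivalence is not assumed to respect any grading.

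\begin{Thm}\textnormal{(see Theorems~\ref{thm-ungraded} and \ref{thm-ci})}
Let $A$ and $A'$ be isolated Gorenstein singularities, with $A$ not a hypersurface. Suppose that one of the following holds:
\begin{enumerate}
\item $A$ and $A'$ are cones over smooth projective varieties of positive dimension, neither of which is a del Pezzo variety of degree at least five;
\item $A$ is a complete intersection of positive dimension.
\end{enumerate}
Then $A$ and $A'$ have quasi-equivalent dg singularity categories if and only if $A\cong A'$.
\end{Thm}

The method follows the classification of Brauer graph algebras under stable equivalence of Morita type by Li, Chen, Liu and Xing \cite{LCLX}. They compute the projective center as the image of the Higman trace, which lies in the socle, and read the missing classifying data from the stable center. For a cone $R$, the corresponding trace has as image an ideal of Jacobian determinants, generated in the socle degree $r$ of an Artinian reduction of $R$. So the stable center retains all equations of degree less than $r$.

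Two difficulties remain. The stable center is in general larger than the quotient of $R$ by this ideal, and it comes without a grading. We recover the grading by comparing traces of Euler derivations (Proposition~\ref{prop-grading}). This step replaces the use of tori of outer automorphisms in \cite{LCLX}, which rests on \cite{Ro}. Secondly, $R$ may have equations of degree $r$. A theorem of Green then puts $X$ on a variety of minimal degree, and we recover its equation there (Proposition~\ref{prop-recover}). Computing the stable center through Keller's theorem is the approach of \cite{HK}, and moving along a pencil of equations with constant Jacobian data is the idea of \cite{MY,Do}.

Bondal and Orlov \cite{BO} proved that a Fano manifold is determined by its derived category. Our theorem shows that a proper subcategory often suffices.

\begin{Cor}\textnormal{(see Corollary~\ref{cor-Fano})}
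Let $X$ and $X'$ be Fano manifolds whose anticanonical rings are generated in degree one. If the dg categories $\cO_X^\perp$ and $\cO_{X'}^\perp$ are quasi-equivalent, then $X\cong X'$.
\end{Cor}

Section~\ref{sec-prelim} collects the results that we use on cones and on singular equivalences. The classification is proved in Section~\ref{sec-main}. Section~\ref{sec-rmk} contains the application to Fano manifolds and lists the cases of Problem~\ref{prob}(2) that we do not settle. Complete intersections are treated in Appendix~\ref{sec-app}, which depends only on Section~\ref{sec-prelim}.

\section{Preliminaries}\label{sec-prelim}

We work over $\C$. All dg categories and functors are $\C$-linear and $\Z$-graded. An \emph{isolated Gorenstein singularity} is a complete local Gorenstein $\C$-algebra with residue field $\C$ whose singular locus is its closed point.

\subsection{Gorenstein cones}

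\begin{Def}
Let $X\subsetneq\PP(V^*)$ be a smooth connected projective variety of positive dimension, not contained in a hyperplane. Put $P=\Sym V$, and let $R=P/I$ be its homogeneous coordinate ring. If $R$ is Gorenstein, we call $X$ arithmetically Gorenstein and $R$ a Gorenstein cone.
\end{Def}

Such a ring is a normal domain, singular only at its graded maximal ideal $\fm$. It is the associated graded ring of its completion $\widehat R$, so $\widehat R$ determines $X$ up to projective equivalence. We write
\[
d=\dim R\ge2,\qquad c=\dim V-d,\qquad \omega_R\cong R(a),\qquad r=a+d .
\]
The Hilbert series of $R$ is $h(t)/(1-t)^d$, where $h(t)=\sum_{i=0}^r h_it^i$ satisfies $h_i=h_{r-i}>0$, $h_0=1$, $h_1=c$ and $h(1)=\deg X$. The data of a second cone $R'$ are marked with primes.

If $c\le2$, then $R$ is a complete intersection. If $r=1$, then $X$ is a quadric. If $r=2$, then $X$ is a \emph{del Pezzo variety} of degree $c+2$. We include elliptic normal curves in this term.

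\begin{Thm}\textnormal{(\cite[Theorem 3.c.1]{Gr})}\label{thm-Green}
Let $X$ be smooth, connected and nondegenerate of codimension $c\ge2$. If $\Tor^P_{c-1}(R,\C)_c\ne0$ and $\deg X>c+2$, then $X$ is a divisor on a variety of minimal degree.
\end{Thm}

A variety of minimal degree and codimension $e\ge2$ is a smooth rational normal scroll, the Veronese surface, or a cone over one of these. Its ideal is generated by quadrics and has a linear resolution. Its coordinate ring is Cohen--Macaulay of type $e$, with $h$-polynomial $1+et$; see \cite{EH}.

\begin{Lem}\textnormal{(\cite[Lemma 3.1]{Ma})}\label{lem-Mather}
Let a Lie group act on a manifold, and let $N$ be a connected submanifold. Suppose that $T_xN$ is contained in the tangent space of the orbit of $x$ for every $x\in N$, and that all these orbits have the same dimension. Then $N$ lies in one orbit.
\end{Lem}

\begin{Lem}\textnormal{(Macaulay)}\label{lem-Macaulay}
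Let $g(x_1,\dots,x_m)$ be a form of degree $e\ge3$ which defines a smooth hypersurface over a field of characteristic zero. Let $\Jac(g)$ be the ideal of its partial derivatives. Then the forms $x_i\partial_jg$ are linearly independent. If $w$ is a form with $\deg w<m(e-2)$ and $x_iw\in\Jac(g)$ for all $i$, then $w\in\Jac(g)$.
\end{Lem}

Indeed, the partial derivatives form a regular sequence, and the socle of the quotient lies in degree $m(e-2)$.

\subsection{Singular equivalence and its invariants}

For a noetherian algebra $A$, let $\cS(A)$ be the dg quotient of $D^b(\mathrm{mod}\,A)$ by the perfect complexes. For a Gorenstein cone $R$, let $\cT(R)$ be the same quotient formed with graded modules.

\begin{Def}
Isolated Gorenstein singularities $A$ and $A'$ are singularly equivalent if $\cS(A)$ and $\cS(A')$ are quasi-equivalent. Gorenstein cones $R$ and $R'$ are graded singularly equivalent if there is a quasi-equivalence $\Phi:\cT(R)\to\cT(R')$ with $\Phi\circ(1)\cong(1)\circ\Phi$ as quasi-functors.
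\end{Def}

The category $\cS(\widehat R)$ is the idempotent completion of $\cS(R)$, and also of the triangulated hull of the orbit category $\cT(R)/(1)$; see \cite[Appendix A]{KMV}. Hence graded singularly equivalent cones have singularly equivalent completions.

The following observation is also used in \cite{Ka}.

\begin{Lem}\label{lem-crude}
Let $A$ and $A'$ be singularly equivalent. If $A$ is a complete intersection, or a hypersurface, then so is $A'$. If $A$ is not a hypersurface, then $\dim A=\dim A'$.
\end{Lem}

\begin{proof}
For modules $M,N$ and $i>\dim A$, the morphisms $M\to N[i]$ in the singularity category form $\Ext^i_A(M,N)$. By theorems of Gulliksen (see \cite{Av}), the dimensions of these spaces grow polynomially for all $M,N$ exactly when $A$ is a complete intersection. They are bounded for all $M,N$ exactly when $A$ is a hypersurface. By Auslander's duality, $[\dim A-1]$ is a Serre functor. If $\dim A\ne\dim A'$, a nonzero power of $[1]$ is therefore the identity, and $A$ is a hypersurface.
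\end{proof}

\subsection{Stable centers}

In this subsection $R$ is a finitely generated commutative Gorenstein algebra of pure dimension $d\ge1$ with exactly one singular point, and $\widehat R$ is its completion at that point. Put $R^e=R\otimes R$, and let
\[
H^i(R)=\Hom_{D_{\mathrm{sg}}(R^e)}(R,R[i])
\]
be its singular Hochschild cohomology. There is a canonical algebra map $\iota:\HH^*(R)\to H^*(R)$. The \emph{stable center} is $\Zs(R)=H^0(R)$, and the \emph{projective center} $\Zp(R)$ is the kernel of $\iota:R\to\Zs(R)$.

\begin{Thm}\textnormal{(Keller \cite{Ke1})}\label{thm-Keller}
There is an isomorphism of graded algebras $H^*(R)\cong\HH^*(\cS(\widehat R))$. Its composite with $\iota$ preserves Gerstenhaber brackets.
\end{Thm}

The smoothness of $\mathcal M=D^b_{\mathrm{dg}}(\mathrm{mod}\,R)$, required in the corrected form of \cite{Ke1}, holds by \cite{Lu}. For the second assertion, the construction in \cite{Ke1} identifies the composite with
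\[
\HH^*(R)\xleftarrow{\ \sim\ }\HH^*(\mathcal M)\longrightarrow\HH^*(\cS(R))\cong\HH^*(\cS(\widehat R)).
\]
The first arrow is restriction \cite{LV}. The second is obtained from the two restriction maps of the upper triangular dg category attached to the localization $\mathcal M\to\cS(R)$; the restriction to $\mathcal M$ is a quasi-isomorphism \cite{Ke2}. Restriction maps preserve brackets. We always give $H^*(R)$ the bracket of $\HH^*(\cS(\widehat R))$, so we do not need Keller's conjecture on the comparison with Wang's bracket (see \cite{XZ}).

The bimodule $R$ is perfect away from the singular point, so each $H^i(R)$ has finite length over $R$. Duality for $R^e\to R$ gives $\mathbf R\!\Hom_{R^e}(R,R^e)\cong\omega_R^{-1}[-d]$. The long exact sequence of Tate cohomology \cite[Chapter 6]{Bu} therefore reads
\begin{equation}\label{eq-les}
\cdots\to\HH_{d-i}(R)\otimes\omega_R^{-1}\xrightarrow{\gamma}\HH^i(R)\xrightarrow{\iota}H^i(R)\to\HH_{d-i-1}(R)\otimes\omega_R^{-1}\to\cdots.
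\end{equation}
The map $\gamma$ is the analogue of the Higman trace. Auslander's duality over $R^e$ (\cite[Chapter 7]{Bu}) gives canonical isomorphisms
\begin{equation}\label{eq-dual}
H^i(R)^*\cong H^{2d-1-i}(R)\otimes\omega_R^{\otimes2},
\end{equation}
induced by the product followed by a trace on $H^{2d-1}(R)\otimes\omega_R^{\otimes2}$. Finally, if $\mathbb L$ is the cotangent complex of $R$, the Hodge decomposition (see \cite{BF}) is
\begin{equation}\label{eq-Hodge}
\HH_m(R)\cong\bigoplus_pH_{m-p}(\Lambda^p\mathbb L),\qquad
\HH^m(R)\cong\bigoplus_p\Ext_R^{m-p}(\Lambda^p\mathbb L,R).
\end{equation}
In particular, $\HH_m(R)$ is the direct sum of $\Omega^m_R$ and a module of finite length.

\section{Classification of Gorenstein cones under singular equivalence}\label{sec-main}

\subsection{Projective center and stable center}

Let $R$ be a Gorenstein cone. Let $G\subseteq GL(V)$ be its group of graded automorphisms, $\mathfrak g$ the Lie algebra of $G$, and $E\in\mathfrak g$ the Euler derivation. Each $H^i(R)$ is a finite-dimensional rational $G$-module, and \eqref{eq-les} and \eqref{eq-dual} are $G$-equivariant. We write $H^i(R)_j$ for the part of internal degree $j$. The character $\chi=\omega_R^{-1}/\fm\omega_R^{-1}$ of $G$ has degree $a$. Fix a homogeneous generator $\sigma$ of $\omega_R$, viewed as a volume form on $U=\operatorname{Spec}R\setminus\{\fm\}$.

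\begin{Lem}\label{lem-center}
\begin{enumerate}
\item The ideal $\Zp(R)$ is generated by the elements
\[
(dy_1\wedge\dots\wedge dy_d)/\sigma\in R_r,\qquad y_1,\dots,y_d\in V .
\]
\item As $G$-modules, $H^{-2}(R)\cong\HH_{d+1}(R)\otimes\chi$ and $H^{2d+1}(R)\cong\HH_{d+1}(R)^*\otimes\chi$. The module $\HH_{d+1}(R)$ contains $\Lambda^{d+1}V\ne0$, and the lowest degree of $H^{-2}(R)$ is $r+1$.
\item If $r\ge3$, then $\Zs(R)_j=R_j$ for $j\le1$, $H^1(R)_j=0$ for $j<0$, and $H^1(R)_0=\iota(\mathfrak g)$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq-les}, $\Zp(R)$ is the image of $\gamma:\HH_d(R)\otimes\omega_R^{-1}\to R$. This map kills submodules of finite length, so its image is that of $\Omega_R^d\otimes\omega_R^{-1}$. On $U$ it is an automorphism of $\Omega^d_U\otimes\omega_U^{-1}=\cO_U$. Since $\Gamma(U,\cO_U)=R$, it is multiplication by a nonzero scalar. This proves (1).

The normalized bar complex shows that $\HH_m(R)$ lives in degrees $\ge m$. Therefore
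\begin{equation}\label{eq-degree}
\HH_{d-i}(R)\otimes\omega_R^{-1}\ \text{ lives in degrees }\ge r-i .
\end{equation}
The isomorphisms in (2) follow from \eqref{eq-les} and \eqref{eq-dual}. As $I$ contains no linear form, $(\Omega_R^{d+1})_{d+1}=\Lambda^{d+1}V$, which gives the rest of (2).

Let $r\ge3$. By \eqref{eq-les} and \eqref{eq-degree}, $R\to\Zs(R)$ is bijective in degrees $\le1$, and $\operatorname{Der}(R)\to H^1(R)$ is surjective in degrees $\le0$. In characteristic zero a derivation preserves the ideal $\fm$ of the singular locus. A derivation of negative degree thus kills $V$ and is zero. This proves (3).
\end{proof}

\begin{Lem}\label{lem-bracket}
For $\xi\in\mathfrak g$, the operator $[\iota(\xi),-]$ on $H^*(R)$ is the natural action of $\xi$.
\end{Lem}

\begin{proof}
The difference $D$ of the two operators is a derivation of $H^*(R)$. By Theorem~\ref{thm-Keller} it vanishes on the image of $\iota$, which contains $H^i(R)$ for $i\ge d$ by \eqref{eq-les}. Let $u\in H^i(R)$ with $i<d$. For all $v\in H^{2d-1-i}(R)$ we have $D(u)v=D(uv)-uD(v)=0$. Hence $D(u)=0$ by \eqref{eq-dual}.
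\end{proof}

\subsection{Invariants of singular equivalence between Gorenstein cones}

\begin{Prop}\label{prop-grading}
Let $R$ and $R'$ be Gorenstein cones with $d=d'$ and $r,r'\ge3$. If $\widehat R$ and $\widehat{R'}$ are singularly equivalent, then $r=r'$ and $R/\Zp(R)\cong R'/\Zp(R')$ as graded algebras.
\end{Prop}

\begin{proof}
By Theorem~\ref{thm-Keller} we may identify $H^*(R)$ and $H^*(R')$ with one Gerstenhaber algebra $H$. Let $\epsilon,\epsilon'\in H^1$ be the classes of the two Euler derivations. By Lemma~\ref{lem-bracket}, their eigenspaces give the two internal gradings. Below, $H_j$ refers to the grading of $R$. Define a linear form on $H^1$ by
\[
\tau(x)=\tr\big([x,-]\,\big|\,H^{-2}\big)-\tr\big([x,-]\,\big|\,H^{2d+1}\big).
\]
Lemma~\ref{lem-center}(2) gives $\tau(\iota(\xi))=2\tr(\xi\,|\,\HH_{d+1}(R))$ for $\xi\in\mathfrak g$, since the contributions of $\chi$ cancel.

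By Lemma~\ref{lem-center}(3) we can write $\epsilon'=\iota(\xi)+n$, where $\xi\in\mathfrak g$ and $n$ is a sum of elements of positive degree. By the Jacobi identity, $[n,-]$ raises degrees. Thus $\epsilon'$ and $\xi$ have the same characteristic polynomial on each $H^i$.

On $H^0$, the eigenvalue $0$ of $\epsilon'$ has multiplicity one and all other eigenvalues are positive integers. This follows from Lemma~\ref{lem-center}(3) for $R'$. Since $\xi$ kills $1$, its eigenvalues on $V=H^0_1$ are positive integers. The eigenvalues of $\xi-E$ on $V$ are therefore nonnegative integers. The same holds on $\HH_{d+1}(R)$, which is a subquotient of a sum of tensor powers of $V$. Consequently
\[
\tau(\epsilon')-\tau(\epsilon)=2\tr\big(\xi-E\,\big|\,\HH_{d+1}(R)\big)\ge0 .
\]
Exchanging $R$ and $R'$ gives the opposite inequality. Hence all eigenvalues of $\xi-E$ on $\Lambda^{d+1}V$ are zero. As $\dim V\ge d+1$, all its eigenvalues on $V$ are zero. So $\xi-E$ is a nilpotent element of $\mathfrak g$, and it acts nilpotently on each $H^i$.

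Put $F^j=\bigoplus_{l\ge j}H_l$. Then $\epsilon'$ preserves $F^j$, and its only eigenvalue on $F^j/F^{j+1}$ is $j$. Thus $F^j$ is also the sum of the eigenspaces of $\epsilon'$ with eigenvalues $\ge j$. Both bigraded algebras $H^*(R)$ and $H^*(R')$ are therefore isomorphic to $\operatorname{gr}_FH$. The lowest degree of $H^{-2}$ gives $r=r'$. Finally, $R/\Zp(R)$ is the subalgebra of $\Zs(R)$ generated in degree one, and likewise for $R'$.
\end{proof}

For graded equivalences there is a further invariant, which plays the part of the Cartan matrix.

\begin{Lem}\label{lem-h}
Graded singularly equivalent cones have the same polynomial $h(t)$.
\end{Lem}

\begin{proof}
Let $K$ be the Grothendieck group of finitely generated graded $R$-modules, with $t$ acting as $(-1)$. Then
\[
K_0(\cT(R))=K/\Z[t^{\pm1}][R],\qquad K_0(X)=K/\Z[t^{\pm1}][\C].
\]
Put $\Lambda=\Z[t^{\pm1},(1-t)^{-1}]$. Since $1-t$ is nilpotent on $K_0(X)$, the module $K\otimes\Lambda$ is generated by $[\C]$. Taking Hilbert series identifies it with $\Lambda$. Hence $K_0(\cT(R))\otimes\Lambda\cong\Lambda/(h)$, and $h$ is determined up to a factor $\pm t^i(1-t)^j$. The conditions $h(0)=1$ and $h(1)\ne0$ remove this ambiguity.
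\end{proof}

\subsection{Recovering the equations}

In this subsection $c\ge3$ and $r\ge3$. Let $J\subseteq P$ be the preimage of $\Zp(R)$. By Lemma~\ref{lem-center}(1), $J_j=I_j$ for $j<r$.

\begin{Lem}\label{lem-scroll}
Suppose that $I$ is not generated in degrees less than $r$. Then the quadrics in $I$ define a smooth rational normal scroll or Veronese surface $Y$, of dimension $d$ and degree $c$. Moreover, $X$ is the zero scheme of a section $f$ of $\cL=\omega_Y^{-1}(a)$.
\end{Lem}

\begin{proof}
The minimal $P$-resolution of $R$ is self-dual and ends with $P(-c-r)$. Thus $\Tor_1^P(R,\C)_j$ is dual to $\Tor^P_{c-1}(R,\C)_{c+r-j}$. The latter vanishes for $j>r$, so our hypothesis gives $\Tor_{c-1}^P(R,\C)_c\ne0$. Also $\deg X=h(1)\ge2c+2$. By Theorem~\ref{thm-Green}, $X$ is a divisor on a variety $Y$ of minimal degree.

Put $B=P/I_Y$ and $\mathfrak a=I/I_Y$. The ring $B$ has Hilbert series $(1+(c-1)t)/(1-t)^{d+1}$, and $\omega_B$ is minimally generated by $c-1$ elements of degree $d$. Applying $\Hom_B(-,\omega_B)$ to $0\to\mathfrak a\to B\to R\to0$ gives
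\[
0\to\omega_B\to\Hom_B(\mathfrak a,\omega_B)\to R(a)\to0 .
\]
A homogeneous lift of the generator of $R(a)$ is a nonzero map $\nu:\mathfrak a\to\omega_B(-a)$. It is injective because both modules are torsion-free of rank one. Hence $\mathfrak a_j=0$ for $j<r$. Comparing Hilbert series in degree $r$ gives $1=h_r=c-\dim\mathfrak a_r$. So $\nu$ is bijective in degree $r$, and is therefore an isomorphism. In particular $I_2=(I_Y)_2$, and the ideal sheaf of $X$ in $Y$ is $\omega_Y(-a)$.

It remains to exclude that $Y$ is a cone. At a point $y$ of its vertex, all quadrics in $I_Y$ are singular. The ideal $I$ is generated by these quadrics and $c-1$ other forms, and $X$ is smooth of codimension $c$. Hence $y\notin X$, and $\omega_Y$ is free at $y$. But the local ring of $Y$ at a vertex point has Cohen--Macaulay type $c-1\ge2$, a contradiction.
\end{proof}

Keep this notation, and put $W=H^0(Y,\cL)$. Let $\mathcal D$ be the sheaf of differential operators of order at most one on $\cL$. Then $\mathfrak l=H^0(Y,\mathcal D)$ is the Lie algebra of the automorphism group of the pair $(Y,\cL)$. The identity component $\Gamma$ of this group acts on $Y$ by projective transformations. We call $g\in W$ \emph{smooth} if its zero scheme is a smooth divisor.

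\begin{Lem}\label{lem-Theta}
There is a space $\Theta$ of linear maps $W\to B_r$, depending only on $Y$ and $r$, with the following properties.
\begin{enumerate}
\item $J_r/(I_Y)_r=\Theta f$.
\item If $g$ is smooth and $g'\in W$ satisfies $\Theta g'\subseteq\Theta g$, then $g'\in\mathfrak lg$.
\item For smooth $g$, the dimension of $\mathfrak lg$ depends only on $\Theta g$.
\end{enumerate}
\end{Lem}

\begin{proof}
{\it Case 1: $Y$ is the Veronese surface.}

Here $W$ consists of the ternary forms of degree $2r-1$, and $\mathfrak l=\mathfrak{gl}_3$. Let $\Theta$ be spanned by the multiplications by linear forms and by the maps
\[
g\mapsto\partial(q_1,q_2,g)/\partial(x_1,x_2,x_3),
\]
where $q_1,q_2$ are quadrics. Since $\sigma$ is the residue of $dx_1\wedge dx_2\wedge dx_3/f$, Lemma~\ref{lem-center}(1) gives (1). If $\Theta g'\subseteq\Theta g$, then $x_ig'\in\Jac(g)$ for all $i$. As $2r-1<3(2r-3)$, Lemma~\ref{lem-Macaulay} gives $g'\in\Jac(g)_{2r-1}=\mathfrak lg$. It also gives $\dim\mathfrak lg=9$.

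\medskip
{\it Case 2: $Y$ is a scroll.}

Write $\pi:Y\to\PP^1$, with fiber class $F$ and $\pi_*\cO_Y(1)=\bigoplus_{i=1}^d\cO(e_i)$. Here $e_i\ge1$ and $\sum e_i=c$. We have
\[
\omega_Y(d)=\cO_Y((c-2)F),\qquad \cL((c-2)F)=\cO_Y(r).
\]
Near any point of $\PP^1$, choose an affine coordinate $t$ vanishing there and fiber coordinates $x_1,\dots,x_d$, so that $V$ has basis $t^mx_i$ with $0\le m\le e_i$. Sections of $\cL$ are then forms of degree $r$ in $x$ with coefficients depending on $t$. The vector bundle $\cA=\pi_*\mathcal D$ has local basis $\partial_t$, $x_i\partial_j$. Let $\cA_0$ be the subbundle spanned by the $x_i\partial_j$, so that $\cA/\cA_0=T_{\PP^1}$.

For $y=(y_1,\dots,y_d)\in V^d$, contracting $dy_1\wedge\dots\wedge dy_d$ with the Euler field gives a section $\theta_y$ of $\Omega_Y^{d-1}(d)=T_Y((c-2)F)$. Up to sign, it is represented locally by the vector field
\begin{equation}\label{eq-theta}
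u\mapsto\partial(y_1,\dots,y_d,u)/\partial(t,x_1,\dots,x_d).
\end{equation}
Let $\Theta\subseteq H^0(\cA(c-2))$ consist of the operators whose symbol lies in the span of the $\theta_y$. Every $\theta_y$ occurs as a symbol, since $H^1(\cO_Y((c-2)F))=0$. The operators with zero symbol form $H^0(\cO_{\PP^1}(c-2))$, and applying them to $f$ gives $\mathfrak a_r$. The form $\sigma$ is the residue of $dt\wedge dx_1\wedge\dots\wedge dx_d/f$. So \eqref{eq-theta} and Lemma~\ref{lem-center}(1) prove (1).

The space $\Theta$ generates $\cA(c-2)$. Indeed, $y=(x_1,\dots,x_d)$ gives $\pm\partial_t$ in \eqref{eq-theta}. Replacing its $j$th entry by $tx_i$ gives $\pm x_i\partial_j$ modulo $t$.

Let $g$ be smooth, and consider the exact sequence
\[
0\to\cK\to\cA\xrightarrow{\ v\mapsto vg\ }\cJ\to0,\qquad\cJ\subseteq\pi_*\cL .
\]
By the preceding paragraph, $\Theta g$ determines $\cJ$. The generic fiber of $\{g=0\}$ is smooth, so $\cK\cap\cA_0=0$ by Lemma~\ref{lem-Macaulay}. Thus $\cK$ embeds in $T_{\PP^1}$. It is zero or a line bundle, and its rank and degree are determined by $\cJ$. So is $\dim\mathfrak lg=h^0(\cA)-h^0(\cK)$. This proves (3).

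For (2), assume that $\Theta g'\subseteq\Theta g$. Then $\cA g'\subseteq\cJ$, and in particular $g'\in H^0(\cJ)$. We have to lift $g'$ to $H^0(\cA)$.

\medskip
{\it Case 2.1: $\cK=0$.} Then $\cA\cong\cJ$, and the lift exists.

\medskip
{\it Case 2.2: $\cK\ne0$ and $(d,r)\ne(2,3)$.}

Over $\C(t)$, the sheaf $\cJ$ now equals $\Jac(g)_r$, where $\Jac(g)=(\partial_1g,\dots,\partial_dg)$. Fix $l$ and put $w=\partial_lg'$. Then $x_iw\in\cJ$ for all $i$. Since $r-1<d(r-2)$, Lemma~\ref{lem-Macaulay} gives
\[
w=\sum_j\alpha_{lj}\,\partial_jg,\qquad\alpha_{lj}\in\C(t).
\]
We claim that the $\alpha_{lj}$ are regular at $t=0$. This is clear if the $\partial_jg$ are linearly independent at $t=0$.

Otherwise, after a linear change of the $x_i$, we have $g=g_0(x_1,\dots,x_{d-1})+tq$. Write $q_0=q|_{t=0}$. Smoothness of $g$ at $t=0$, $x=(0:\dots:0:1)$ shows that $x_d^r$ occurs in $q_0$. The forms $\partial_1g_0,\dots,\partial_{d-1}g_0$ are linearly independent. If they were not, $g_0$ and its partial derivatives would vanish on a line in $\PP^{d-1}$, and a zero of $q_0$ on that line would be a singular point of $\{g=0\}$. Hence $\partial_1g,\dots,\partial_{d-1}g,\partial_dq$ are linearly independent at $t=0$. It follows that $\alpha_{lj}$ is regular for $j<d$, and that $\beta=t\alpha_{ld}$ is regular. Moreover, $\beta x_i\partial_dq\in\cJ$ for every $i$.

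Set $t=0$ and project onto the span of the $d$ monomials of degree $r$ divisible by $x_d^{r-1}$. The image of $\cJ$ is spanned by the projections of $q_0$ and of the $x_i\partial_jg_0$. The latter vanish because $r\ge3$, so this image has dimension at most one. The $d\ge2$ forms $x_i\partial_dq_0$ have linearly independent projections, because $x_d^r$ occurs in $q_0$. Therefore $\beta(0)=0$, which proves the claim.

By Euler's formula, $g'=vg$ for the local section $v=\frac1r\sum\alpha_{lj}x_l\partial_j$ of $\cA_0$. Such a section exists near every point. It is unique because $\cK\cap\cA_0=0$, so these sections glue to the required lift.

\medskip
{\it Case 2.3: $(d,r)=(2,3)$.}

Here $a=1$, and $\{g=0\}$ is a curve of genus $c+2$ which is a triple cover of $\PP^1$. By the Riemann--Hurwitz formula it has at least $c+4$ distinct branch points. A local section of $\cK$ gives a vector field on the curve lifting one on $\PP^1$, and the latter must vanish at every branch point. The ranks of $\cA$ and $\pi_*\cL$ are $5$ and $4$. So $\cK$ is a line bundle, and $\deg\cK\le-c-2$.

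Let $\delta\in H^1(\cK)$ be the obstruction to lifting $g'$. For every $s\in H^0(\cO(c-2))$ we have $sg'\in\Theta g'\subseteq\Theta g$. Hence $s\delta=0$ in $H^1(\cK(c-2))$. The multiplication
\[
H^0(\cO(c-2))\otimes H^0(\cK^{-1}(-c))\to H^0(\cK^{-1}(-2))
\]
is surjective, since both line bundles on the left have nonnegative degree. Serre duality now gives $\delta=0$.
\end{proof}

\begin{Prop}\label{prop-recover}
Let $R$ and $R'$ be Gorenstein cones with $d=d'$, $r=r'\ge3$ and $c\ge3$. If $R/\Zp(R)\cong R'/\Zp(R')$ as graded algebras, then $R\cong R'$.
\end{Prop}

\begin{proof}
Identify $V$ with $V'$ by the isomorphism. Then $J=J'$, and $I_j=I'_j$ for $j<r$. If one of $I,I'$ is generated in degrees less than $r$, it is contained in the other. They are prime ideals of the same height, so they are equal.

Otherwise Lemma~\ref{lem-scroll} applies to both. The varieties $X$ and $X'$ lie on the same $Y$, since $I_2=I'_2$. They are defined by smooth sections $f,f'\in W$ with $\Theta f=\Theta f'$. Consider
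\[
L=\{g\in W:\Theta g\subseteq\Theta f\},\qquad
N=\{g\in L: g\text{ is smooth and }\Theta g=\Theta f\}.
\]
The set $N$ is Zariski open in the vector space $L$, hence connected, and it contains $f$ and $f'$. By Lemma~\ref{lem-Theta}, we have $L\subseteq\mathfrak lg$ for all $g\in N$, and $\dim\mathfrak lg$ is constant on $N$. Lemma~\ref{lem-Mather} gives $f'\in\Gamma f$. Thus $X$ and $X'$ are projectively equivalent.
\end{proof}

\subsection{The classification}

\begin{Thm}\label{thm-ungraded}
Let $R$ and $R'$ be Gorenstein cones over $X$ and $X'$. Suppose that $X$ is not a quadric, and that neither variety is a del Pezzo variety of degree at least five. Then $\widehat R$ and $\widehat{R'}$ are singularly equivalent if and only if $X$ and $X'$ are projectively equivalent.
\end{Thm}

\begin{proof}
The ``if'' part is clear. Assume that the completions are singularly equivalent.

If $R$ is a hypersurface, then so is $R'$ by Lemma~\ref{lem-crude}, and we argue as in \cite{HK}. The stable centers are the Tjurina algebras (Lemma~\ref{lem-ci}). That of $R$ has embedding dimension $d+1$. So $X'$ is not a quadric and $d=d'$, and the Mather--Yau theorem gives $\widehat R\cong\widehat{R'}$.

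If $R$ is any other complete intersection, apply Theorem~\ref{thm-ci}.

In the remaining case, Lemma~\ref{lem-crude} shows that neither ring is a complete intersection and that $d=d'$. Thus $c,c'\ge3$, and our hypothesis gives $r,r'\ge3$. Propositions~\ref{prop-grading} and \ref{prop-recover} complete the proof.
\end{proof}

\begin{Thm}\label{thm-graded}
Let $R$ and $R'$ be Gorenstein cones over $X$ and $X'$, where $X$ is not a quadric. Then $R$ and $R'$ are graded singularly equivalent if and only if $X$ and $X'$ are projectively equivalent.
\end{Thm}

\begin{proof}
Again only one implication needs proof. By Lemma~\ref{lem-h} we have $r=r'$ and $c=c'$. By Theorem~\ref{thm-ungraded} we may assume that $X$ and $X'$ are del Pezzo varieties of the same degree $e\ge5$. By Lemma~\ref{lem-crude} they have the same dimension $n$. Orlov's theorem \cite{Or} identifies $\cT(R)$ with the orthogonal complement of $n-1$ exceptional line bundles in $D^b(X)$.

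\medskip
{\it Case 1: $n=1$.}

The elliptic curves $X$ and $X'$ are derived equivalent, hence isomorphic. Translations act transitively on the line bundles of degree $e$, so the two embeddings are projectively equivalent.

\medskip
{\it Case 2: $n\ge2$.}

By the classification of del Pezzo varieties (see \cite[\S8]{Fu}), the pair $(n,e)$ with $e\ge5$ determines $X$ up to projective equivalence, with two exceptions.

For $(n,e)=(3,6)$, the varieties are $\PP^1\times\PP^1\times\PP^1$ and the variety of complete flags in $\C^3$. The group $K_0(\cT(R))$ has rank $6$ for the first and $4$ for the second.

For $(n,e)=(2,8)$, they are $\PP^1\times\PP^1$ and the blow-up of $\PP^2$ in a point. We use the notation of Lemma~\ref{lem-h}. The coordinate ring $M$ of a point of $X$ satisfies $(1-t)[M]=[\C]$. Hence
\[
K_0(\cT(R))/(1-t)\cong K_0(X)\big/\big(\Z[\cO_X]+(1-t)K_0(X)\big).
\]
The determinant maps this group onto $\Pic(X)/\Z K_X$, with kernel generated by the class of a point. For $\PP^1\times\PP^1$ the target is $\Z\oplus\Z/2$, so the group is not cyclic. For the blow-up the target is $\Z$. The exceptional curve $C$ is a line, so the class of a point is $(1-t)[\cO_C]$, and the group is $\Z$. This separates the two surfaces.
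\end{proof}

\section{Some further remarks}\label{sec-rmk}

For anticanonical embeddings, the degree shift is determined by the category.

\begin{Cor}\label{cor-Fano}
Let $X$ and $X'$ be Fano manifolds whose anticanonical rings are generated in degree one. If the full dg subcategories $\cO_X^\perp\subseteq D^b(X)$ and $\cO_{X'}^\perp\subseteq D^b(X')$ are quasi-equivalent, then $X\cong X'$.
\end{Cor}

\begin{proof}
By Kodaira vanishing and Serre duality, the anticanonical rings $R$ and $R'$ are Gorenstein cones with $a=-1$. Orlov's theorem gives $\cT(R)\simeq\cO_X^\perp$. By Auslander's duality in its dg form \cite{HI}, the Serre functor of $\cT(R)$ is $(-1)[d-1]$. A quasi-equivalence $\Phi$ commutes with Serre functors, so
\[
\Phi\circ(-1)[d-1]\cong(-1)[d'-1]\circ\Phi .
\]

We first show that $d=d'$. Let $\mathsf S$ be the Serre functor. For $i>d$,
\[
\Hom_{\cT(R)}(\C,\mathsf S^j\C[i-j(d-1)])=\Ext^i_R(\C,\C)_{-j}.
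\]
This space vanishes for $i>j$. If $X$ lies on a quadric, it is nonzero for all large $i=j$, because the quadratic dual of $R$ then has infinite dimension. Every object of $\cT(R)$ is built from shifts of $\C$ by finitely many cones and summands. So for all $M,N$, the spaces $\Hom(M,\mathsf S^jN[l])$ vanish for $j\gg0$ and $l>-(d-2)j+O(1)$. More precisely, the largest asymptotic slope $l/j$ of their nonzero terms is $\rho-(d-1)$, where
\[
\rho=\limsup_{j\to\infty}\frac1j\max\{i:\Ext_R^i(\C,\C)_{-j}\ne0\}.
\]
We have $\rho\le1$. A minimal equation of degree $m$ contributes a divided power variable of bidegree $(2,m)$ to the minimal Tate resolution of $\C$ (see \cite{Av}), so $\rho\ge2/m>0$. The slope is an invariant of $\cT(R)$ and lies in $(1-d,2-d]$. Hence $d=d'$.

Thus $\Phi$ is a graded singular equivalence. The only anticanonically embedded quadric is the conic. If neither variety is a conic, or if just one is, Theorem~\ref{thm-graded} applies. If both are conics, there is nothing to prove.
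\end{proof}

For $a=0$, Orlov's theorem gives $\cT(R)\simeq D^b(X)$. Theorem~\ref{thm-graded} then says that the derived category of an arithmetically Gorenstein Calabi--Yau manifold, with the autoequivalence induced by the degree shift, distinguishes it from all its Fourier--Mukai partners.

\begin{Rem}
For a canonical curve of genus at least five we have $d=2$ and $r=3$. The stable center retains the quadrics through the curve. Lemma~\ref{lem-scroll} singles out the trigonal curves and the plane quintics, as in Petri's theorem. For these the quadrics define a surface, and Lemma~\ref{lem-Theta} recovers the curve from $\Zp(R)_3$, which is the image of the Wahl map.
\end{Rem}

\begin{Rem}
Problem~\ref{prob}(1) is settled by Theorem~\ref{thm-graded}, but we do not settle Problem~\ref{prob}(2) in general. For del Pezzo cones of degree at least five, Lemma~\ref{lem-center}(3) is unavailable, and our proof uses the degree shift. Outside complete intersections, we do not treat weighted cones or singularities without a grading, nor do we compare them with cones. All the equivalences considered here are equivalences of dg categories.
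\end{Rem}

\appendix
\section{Isolated complete intersection singularities}\label{sec-app}

Here no grading is assumed. An isolated complete intersection singularity of dimension $d\ge1$ is finitely determined. It is therefore the completion of an affine complete intersection $R$ with one singular point, defined by polynomials $f_1,\dots,f_c$ of order at least two in $d+c$ variables. Its Tjurina module is
\[
T^1(R)=\Ext_R^1(\mathbb L,R)=\operatorname{coker}\big((\partial_jf_i):R^{d+c}\to R^c\big).
\]

\begin{Thm}\textnormal{(Gaffney--Hauser \cite{GH})}\label{thm-GH}
Let $f,f':(\C^{d+c},0)\to(\C^c,0)$ define isolated complete intersection singularities. If their Tjurina modules are isomorphic over an automorphism of $\cO_{\C^{d+c},0}$, then the singularities are isomorphic.
\end{Thm}

\begin{Lem}\label{lem-ci}
The ideal $\Zp(R)$ is generated by the maximal minors of $(\partial_jf_i)$. Moreover, $\Zs(R)=R/\Zp(R)$, and $H^2(R)\cong T^1(R)$ as $R$-modules.
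\end{Lem}

\begin{proof}
The complex $\Lambda^p\mathbb L$ consists of projective modules and has length at most $p$. Its higher homology has finite length. For $p\le d$, the acyclicity lemma shows that it resolves $\Omega_R^p$. By \eqref{eq-Hodge}, $\HH_p(R)=\Omega^p_R$ for $p\le d$, and this module has depth at least $d-p$ at the singular point. For $p<d$ it has no nonzero submodule of finite length. Hence \eqref{eq-les} shows that $\iota$ is surjective in degrees $0$ and $2$.

Trivialize $\omega_R$ by the residue form. The map $\gamma:\Omega_R^d\to R$ is then, up to a unit, the fundamental class $\Omega_R^d\to\omega_R$. It sends the forms $dx_{j_1}\wedge\dots\wedge dx_{j_d}$ to the complementary maximal minors, up to sign. This gives the first two assertions.

The module $H^2(R)$ is the cokernel of
\[
\gamma:\Omega_R^{d-2}\to\HH^2(R)=T^1(R)\oplus\Hom_R(\Omega_R^2,R).
\]
For $d=1$, both $\Omega_R^{d-2}$ and $\Hom_R(\Omega_R^2,R)$ are zero. For $d\ge2$, both have depth at least two. The second component of $\gamma$ is an isomorphism away from the singular point, so it is an isomorphism. In either case the cokernel is $T^1(R)$.
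\end{proof}

\begin{Thm}\label{thm-ci}
Let $A$ be an isolated complete intersection singularity of positive dimension which is not a hypersurface. Every isolated Gorenstein singularity $A'$ singularly equivalent to $A$ is isomorphic to $A$.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem-crude}, $A'$ is a complete intersection of the same dimension $d$, and it is not a hypersurface. Choose affine models $R$ and $R'$ as above. Theorem~\ref{thm-Keller} and Lemma~\ref{lem-ci} give an algebra isomorphism $R/\Zp(R)\cong R'/\Zp(R')$, together with a compatible isomorphism $T^1(R)\cong T^1(R')$.

Since $c,c'\ge2$, the maximal minors lie in the squares of the maximal ideals. The two stable centers thus have embedding dimensions $d+c$ and $d+c'$, so $c=c'$. Their isomorphism lifts to an automorphism of $\cO_{\C^{d+c},0}$. Theorem~\ref{thm-GH} now gives $A\cong A'$.
\end{proof}

\end{document}
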